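\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\wh}{\widehat}
\newcommand{\bu}{\mathbf U}
\newcommand{\bs}{\mathbf S}
\newcommand{\ba}{\mathbf A}
\newcommand{\bi}{\mathbf I}
\newcommand{\boc}{\mathbf c}
\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Spec}{Spec}

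\begin{document}

\title[Characters of Weyl modules for affine parabolic subalgebras]{Canonical bases and characters of Weyl modules for parabolic subalgebras of affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the characters of the global and the graded local Weyl modules for an arbitrary parabolic subalgebra of an affine Lie algebra. We show that the canonical basis descends to these modules, describe the surviving elements by an explicit condition on the crystal, and obtain a monomial basis of every graded local Weyl module. For the maximal parabolics attached to Borel--de Siebenthal pairs we deduce the characters of all local Weyl modules and a product formula of Chari--Pressley type. For the pair $(B_n,D_n)$ we give a closed formula for every highest weight and prove that the global Weyl modules are maximal Cohen--Macaulay.
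\end{abstract}

\maketitle

\section{Introduction}

The Weyl modules for the current algebra $\lie g[t]$ of a simple Lie algebra go back to \cite{CP01} and are now well understood. A global Weyl module is free over its ring of endomorphisms, the character of a local Weyl module is a product of fundamental characters \cite{CL06,FoL07,Na12}, and the graded characters are specialized Macdonald polynomials \cite{CI15}. The other parabolic subalgebras of affine Lie algebras are the fixed point algebras $\lie g[t]^\tau$ of automorphisms of finite order. Chari, Kus and Odell \cite{CKO} began the study of their Weyl modules, for the maximal parabolics attached to Borel--de Siebenthal pairs $(\lie g,\lie g_0)$.

They found that the endomorphism ring $\ba_\lambda$ of the global Weyl module $W(\lambda)$ can have a reducible spectrum, and that the dimension of a local Weyl module can depend on the maximal ideal of $\ba_\lambda$. So the characters cannot be found by moving to a generic point, as they can for $\lie g[t]$. The dimensions were computed in \cite{CKO} for the pair $(B_n,D_n)$ when $\lambda$ is a multiple of a fundamental weight, and in one further example. The general problem was left open.

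In this paper we solve it. Both $W(\lambda)$ and the graded local Weyl module $W_\loc(\lambda)$ are cyclic over the negative nilpotent subalgebra of an affine Lie algebra. We prove that the canonical basis of its enveloping algebra descends to a basis of each of them, and we say which elements survive. For a maximal parabolic the answer is as follows. There is a dominant affine weight $\Lambda$ extending $\lambda$, and an infinite reduced word $(i_1,i_2,\dots)$ independent of $\lambda$, such that a basis of $W_\loc(\lambda)$ is indexed by the elements $b$ of the crystal $B(\Lambda)$ for which
\[
\wt\big(\tilde f_{i_r}^{\max}\cdots\tilde f_{i_1}^{\max}b\big)=s_{i_r}\cdots s_{i_1}\Lambda\qquad\text{for all large } r.
\]
This gives cancellation--free formulae for the graded characters and the graded $\lie g_0$--multiplicities. It also gives a basis of $W_\loc(\lambda)$ consisting of monomials in root vectors. Even for $\lie g[t]$, we know of such bases only in types $A$ and $C$ \cite{CL06,Ra18}.

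The same bases control the action of $\ba_\lambda$. We use them to prove a criterion for freeness, which for $\lie g[t]$ reduces the Chari--Pressley conjecture to $\lie{sl}_2$, and which for the maximal parabolics yields a product formula. In the running example $(B_n,D_n)$ of \cite{CKO} we go further and obtain a closed formula for every local Weyl module. It shows that the dimension need not be constant on any irreducible component of $\Spec\ba_\lambda$, contrary to the expectation at the end of \cite{CKO}. What is true is that $W(\lambda)$ has a filtration with one subquotient for each component, and this subquotient is free over the coordinate ring of the component.

Our main tool is the result on global bases by which Kashiwara \cite{Kas93b} constructed Demazure crystals. The closest earlier work is the following. For $\lie g[t]$, global Weyl modules have global bases by the theory of level zero extremal weight modules \cite{BN04}, and they occur as subquotients of integrable highest weight modules \cite{KL19}. The compatibility statements of Section \ref{crystals} are classical counterparts, for infinite words, of results of Lusztig \cite{Lu96}, Saito \cite{Sa94} and Kimura \cite{Ki12,Ki17}. The integers we attach to a crystal element are its Lusztig data, familiar from Mirkovi\'c--Vilonen polytopes \cite{Kam07,BKT14}. The exact sequences of Section \ref{BD} are modelled on those of \cite{CV15,FM17}. The standard modules for parahoric algebras studied in \cite{FKM23} are defined by Cherednik's order on weights and are in general different from the modules considered here.

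The paper is organized as follows. In Section \ref{setup} we write the Weyl modules as quotients of one enveloping algebra. In Section \ref{crystals} we construct the bases and prove the character formula. In Section \ref{free} we prove the criterion for freeness and treat arbitrary maximal ideals. Section \ref{BD} is devoted to the pair $(B_n,D_n)$.

\section{The algebras $\lie g[t]^\tau$ and their Weyl modules}\label{setup}

\subsection{} Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a complex simple Lie algebra with Weyl group $W$, positive roots $R^+$, simple roots $\alpha_i$ and fundamental weights $\omega_i$, $i\in I=\{1,\dots,n\}$. We write $x^\pm_\alpha$ and $h_\alpha$ for root vectors and coroots, $h_i=h_{\alpha_i}$, and $P^+$ for the set of dominant integral weights.

Let $\tau$ be an automorphism of finite order preserving $\lie h$ and $\lie n^\pm$, let $\zeta$ be a primitive root of unity of the same order, and let $\lie g_s$ be the $\zeta^s$--eigenspace of $\tau$. For a $\tau$--stable subspace $\lie a\subset\lie g$ set
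\[
\lie a[t]^\tau=\bigoplus_{s\ge0}(\lie a\cap\lie g_s)\otimes t^s,\qquad \lie a[t]^\tau_+=\bigoplus_{s>0}(\lie a\cap\lie g_s)\otimes t^s .
\]
The algebra $\lie g_0$ is reductive and inherits a triangular decomposition $\lie n_0^-\oplus\lie h_0\oplus\lie n_0^+$. Let $x^\pm_k,h_k$, $k\in J$, be the Chevalley generators of its derived algebra. Let $P_0^+$ be the set of $\lambda\in\lie h_0^*$ with $\lambda(h_k)\in\bz_+$ for $k\in J$, and let $V(\lambda)$ be the simple $\lie g_0$--module of highest weight $\lambda$. The element $\rho^\vee$ with $\alpha_i(\rho^\vee)=1$ for $i\in I$ lies in $\lie h_0$, and we set $\Ht\gamma=\gamma(\rho^\vee)$.

\subsection{}\label{maximal} We call the situation of \cite{CKO} the \emph{maximal case}. Here $j\in I$ is a node whose coefficient $a_j$ in the highest root is at least $2$, and $\tau$ has order $a_j$. It fixes $\lie h$ and multiplies $x^+_{\alpha_i}$ by $\zeta^{\delta_{ij}}$. Then $\lie g_0$ is semisimple, and its simple roots are the $\alpha_i$ with $i\ne j$ and one further root $\alpha_0\in R^+$, which involves $\alpha_j$. Thus $J=(I\setminus\{j\})\cup\{0\}$. Let $\lambda_k$, $k\in J$, be the fundamental weights of $\lie g_0$.

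\begin{ex} For $\lie g$ of type $B_n$, $n\ge2$, and $j=n$, the algebra $\lie g_0$ is of type $D_n$. Its roots are the long roots, and $\lie g_1$ is spanned by the short root vectors. We have $\alpha_0=\alpha_{n-1}+2\alpha_n$, $h_0=h_{n-1}+h_n$, and
\[
\omega_i=\lambda_i\ \ (i\le n-2),\qquad\omega_{n-1}=\lambda_{n-1}+\lambda_0,\qquad\omega_n=\lambda_0,\qquad\alpha_n=\lambda_0-\lambda_{n-1}.
\]
\end{ex}

\subsection{} For $\lambda\in P_0^+$ the global Weyl module $W(\lambda)$ is the $\lie g[t]^\tau$--module generated by $w_\lambda$ with relations
\[
\lie n^+[t]^\tau w_\lambda=0,\qquad hw_\lambda=\lambda(h)w_\lambda,\qquad (x_k^-)^{\lambda(h_k)+1}w_\lambda=0\qquad(h\in\lie h_0,\ k\in J).
\]
It is $\bz_+$--graded and $\lie g_0$--integrable. The polynomial algebra $\bs=\bu(\lie h[t]^\tau_+)$ acts on the right by $(xw_\lambda)s=xsw_\lambda$, and $\ba_\lambda$ is the quotient of $\bs$ by the annihilator of $w_\lambda$. For a maximal ideal $\bi$ of $\ba_\lambda$ the local Weyl module is $W(\lambda,\bi)=W(\lambda)/W(\lambda)\bi$. The graded local Weyl module is $W_\loc(\lambda)=W(\lambda)/W(\lambda)\lie m$, where $\lie m$ is the augmentation ideal of $\bs$. We write $\ch$ for the $\lie h_0$--character and $\ch_q$ for the graded character.

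\subsection{} By \cite[Chapter 8]{Kac90}, adjoining a central element and the degree derivation to $\bigoplus_{s\in\bz}\lie g_s\otimes t^s$ gives an affine Lie algebra $\wh{\lie g}$. Its Chevalley generators $E_k,F_k$, $k\in\wh I\supset J$, can be chosen so that $E_k=x_k^+$ and $F_k=x_k^-$ for $k\in J$, and so that the $F_k$ generate
\[
\wh{\lie n}^-=\lie n_0^-\oplus\lie g[t]^\tau_+=\lie n^-[t]^\tau\oplus\lie b,\qquad\text{where}\quad\lie b=\lie h[t]^\tau_+\oplus\lie n^+[t]^\tau_+.
\]
Up to the centre and the derivation, $\lie g[t]^\tau$ is a parabolic subalgebra of $\wh{\lie g}$, and every proper parabolic subalgebra of an affine Lie algebra, twisted or not, arises in this way.

Let $\wh\alpha_k$, $\wh Q$, $\delta$ and $\wh W$ be the simple roots, the root lattice, the null root and the Weyl group of $\wh{\lie g}$. Set $\bu^-=\bu(\wh{\lie n}^-)$ and let $\bu^-_\beta$ be its component of weight $-\beta$. This component has an $\lie h_0$--weight $-\bar\beta$ and a degree $\deg\beta$, both additive in $\beta$, and $\bar\beta=0$ if and only if $\beta\in\bz\delta$. The algebra $\lie n^-[t]^\tau$ is spanned by the root vectors $F_\beta$ for the positive roots $\beta$ with $\Ht\bar\beta>0$, all of which are real.

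\subsection{}\label{ideals} Consider the following left ideals of $\bu^-$:
\[
\cJ=\bu^-\lie n^+[t]^\tau_+,\qquad\cJ_\loc=\bu^-\lie b,\qquad\cJ_\lambda=\sum_{k\in J}\bu^-F_k^{\lambda(h_k)+1}.
\]

\begin{lem} As $\bu^-$--modules, $W(\lambda)\cong\bu^-/(\cJ+\cJ_\lambda)$ and $W_\loc(\lambda)\cong\bu^-/(\cJ_\loc+\cJ_\lambda)$. The ideal $\cJ$ is generated by the $\bu^-_\gamma$ with $\Ht\bar\gamma<0$, and $\cJ_\loc$ by the $\bu^-_\gamma$ with $\gamma\ne0$ and $\Ht\bar\gamma\le0$.
\end{lem}
\begin{proof} By the PBW theorem, the module defined by the first two relations of $W(\lambda)$ is $\bu^-/\cJ$. In it the vectors $F_k^{\lambda(h_k)+1}w_\lambda$ and $sw_\lambda$, $s\in\bs$, are $\lie h_0$--eigenvectors killed by $\lie n_0^+$. Hence each generates the same submodule under $\bu^-$ as under $\lie g[t]^\tau$. The last assertion follows from the isomorphisms of graded spaces $\bu^-/\cJ\cong\bu(\lie n^-[t]^\tau)\otimes\bs$ and $\bu^-/\cJ_\loc\cong\bu(\lie n^-[t]^\tau)$.
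\end{proof}

\section{The crystals $B(\lambda)$ and $B_\loc(\lambda)$}\label{crystals}

\subsection{} Let $\{G(b):b\in B(\infty)\}$ be the canonical (lower global) basis of $\bu^-$, that is, the classical limit of the canonical basis of the quantized algebra. Define $|b|\in\wh Q$ by $G(b)\in\bu^-_{|b|}$. For a dominant integral weight $\Lambda$ of $\wh{\lie g}$ let $L(\Lambda)=\bu^-v_\Lambda$ be the integrable module of highest weight $\Lambda$. We identify its crystal $B(\Lambda)$ with the set of $b\in B(\infty)$ such that $\varepsilon_k^*(b)\le\Lambda(h_k)$ for all $k\in\wh I$. The symbols $\tilde e_k,\tilde f_k,\varepsilon_k,\varphi_k,\wt$ refer to $B(\Lambda)$, and $\tilde f_k^{\max}b=\tilde f_k^{\varphi_k(b)}b$.

Given a reduced word $(i_1,i_2,\dots)$ in $\wh W$, set $w_r=s_{i_1}\cdots s_{i_r}$ and $\beta_r=w_{r-1}\wh\alpha_{i_r}$. For $b\in B(\Lambda)$ define
\[
b_0=b,\qquad c_r(b)=\varepsilon_{i_r}(b_{r-1}),\qquad b_r=\tilde f_{i_r}^{\max}b_{r-1}.
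\]
Since $s_{i_r}\wt b_r=\wt b_{r-1}+c_r(b)\wh\alpha_{i_r}$, we have
\begin{equation}\label{wtbr}
w_r\wt b_r=\Lambda-|b|+c_1(b)\beta_1+\cdots+c_r(b)\beta_r .
\end{equation}
The left side is a weight of $L(\Lambda)$. Hence $\sum_rc_r(b)\beta_r\le|b|$, and only finitely many $c_r(b)$ are non--zero.

\subsection{}\label{word} For $y$ in the real form $\lie h_{0,\mathbb R}$ set $\eta_y(\beta)=\deg\beta-\bar\beta(y)$. The walls $\{y:\eta_y(\beta)=0\}$ of the real roots cut $\lie h_{0,\mathbb R}$ into alcoves. The group $\wh W$ permutes the alcoves simply transitively, and $\eta_{wy}(w\beta)=\eta_y(\beta)$. Let $\mathcal A$ be the alcove on which all $\eta_y(\wh\alpha_k)$ are positive.

Fix a generic point $y_0\in\mathcal A$. The ray $y_0+\mathbb R_+\rho^\vee$ passes through alcoves $\mathcal A,w_1\mathcal A,w_2\mathcal A,\dots$, and so defines an infinite reduced word. \emph{Unless we say otherwise we use this word.} The ray crosses the wall of a positive root $\beta$ exactly when $\Ht\bar\beta>0$. So $F_{\beta_1},F_{\beta_2},\dots$ is a basis of $\lie n^-[t]^\tau$. For a finitely supported sequence $\boc=(c_r)$ in $\bz_+$ put $F^\boc=F_{\beta_1}^{c_1}F_{\beta_2}^{c_2}\cdots$.

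Lemma \ref{leading} below shows that $\boc(b)=(c_r(b))$ does not depend on the choice of $\Lambda$ with $b\in B(\Lambda)$. Set $\res b=|b|-\sum_rc_r(b)\beta_r$, and for $\lambda\in P_0^+$ define
\begin{align*}
B(\lambda)&=\{b\in B(\infty):\ \varepsilon_k^*(b)\le\lambda(h_k)\text{ for }k\in J,\ \ \res b\in\bz\delta\},\\
B_\loc(\lambda)&=\{b\in B(\lambda):\ \res b=0\}.
\end{align*}

\subsection{} Our main result is the following.

\begin{thm}\label{main} Let $\tau$ be arbitrary and $\lambda\in P_0^+$.
\begin{enumerate}
\item[(i)] The vectors $G(b)w_\lambda$, $b\in B(\lambda)$, are a basis of $W(\lambda)$, and $G(b)w_\lambda=0$ for all other $b$. The same holds for $W_\loc(\lambda)$ and $B_\loc(\lambda)$. In particular
\[
\ch_qW(\lambda)=\sum_{b\in B(\lambda)}e^{\lambda-\overline{|b|}}q^{\deg|b|},\qquad\ch_qW_\loc(\lambda)=\sum_{b\in B_\loc(\lambda)}e^{\lambda-\overline{|b|}}q^{\deg|b|}.
\]
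\item[(ii)] The multiplicity of $V(\mu)$ in degree $s$ of $W(\lambda)$, respectively $W_\loc(\lambda)$, is the number of $b$ in $B(\lambda)$, respectively $B_\loc(\lambda)$, such that $\overline{|b|}=\lambda-\mu$, $\deg|b|=s$ and $\varepsilon_k(b)=0$ for $k\in J$.
\item[(iii)] The monomials $F^{\boc(b)}w_\lambda$, $b\in B_\loc(\lambda)$, are a basis of $W_\loc(\lambda)$.
\end{enumerate}
\end{thm}

\subsection{} Before giving the proof we make the statement concrete. In the maximal case, and also for $\tau=1$, the set $\wh I\setminus J$ has one element $*$. The generator $F_*$ is a $\lie g_0$--highest weight vector of $\lie g_1\otimes t$ and lies in $\lie n^+[t]^\tau_+$. Since it kills $w_\lambda$, Theorem \ref{main} and \eqref{wtbr} give the following.

\begin{cor} In these cases choose $\Lambda$ with $\Lambda(h_k)=\lambda(h_k)$ for $k\in J$ and $\Lambda(h_*)=0$. Then $B(\lambda)$, respectively $B_\loc(\lambda)$, consists of the $b\in B(\Lambda)$ such that $w_r\wt b_r$ lies in $\Lambda+\bz\delta$, respectively equals $\Lambda$, for all large $r$.\qed
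\end{cor}

The test is finite, since $c_r(b)=0$ unless $\beta_r\le|b|$. It can be carried out in any model of $B(\Lambda)$, for instance on Lakshmibai--Seshadri paths \cite{Li95}.

\begin{ex} For $\lie{sl}_2[t]$ the word is $(1,*,1,*,\dots)$ and $F_{\beta_r}=x^-\otimes t^{r-1}$. If $\lambda(h_1)=2$ and $b_\Lambda$ is the highest element of $B(\Lambda)$, then $B_\loc(\lambda)=\{b_\Lambda,\tilde f_1b_\Lambda,\tilde f_1^2b_\Lambda,\tilde f_*\tilde f_1^2b_\Lambda\}$. The corresponding monomials are $1$, $x^-$, $(x^-)^2$ and $x^-\otimes t$.
\end{ex}

\subsection{}\label{facts} We recall the facts on global bases that we need. Call a subspace of $\bu^-$ \emph{based} if it is spanned by some of the $G(b)$. Sums of based subspaces are based. Call a $\bu^-$--submodule $L'\subset L(\Lambda)$ \emph{compatible} if it is the classical limit of a submodule, for the negative half of the quantized algebra, that is spanned by global basis vectors. We write $B(L')$ for the set indexing these vectors.

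Let $G^*(b)$ be the dual basis of the graded dual of $\bu^-$. The $G^*(b)$ with $b\in B(\Lambda)$ span the graded dual of $L(\Lambda)$, which we identify with $L(\Lambda)$ by the contravariant form. A suitably normalized root vector $E_\beta$ then acts as the transpose of $F_\beta$.
\begin{enumerate}
\item[(G1)] The ideal $\bu^-F_k^m$ is spanned by the $G(b)$ with $\varepsilon^*_k(b)\ge m$. The $G(b)v_\Lambda$ with $b\in B(\Lambda)$ are a basis of $L(\Lambda)$, and the others are zero \cite{Kas91}.
\item[(G2)] For $b\in B(\Lambda)$, the vector $E_k^mG^*(b)/m!$ equals $G^*(\tilde e_k^mb)$ if $m=\varepsilon_k(b)$ and is zero if $m>\varepsilon_k(b)$. The same holds for $F_k$, $\tilde f_k$, $\varphi_k$ \cite[\S5]{Kas93a}.
\item[(G3)] If $L'$ is compatible then so is $\bc[E_k]L'$, and $B(\bc[E_k]L')=\{b:\tilde f_k^{\max}b\in B(L')\}$.
\item[(G4)] If $v$ is an extremal global basis vector of $L(\Lambda)$, then each $G(b)v$ is a global basis vector or zero, already over the quantized algebra \cite[\S2.6]{Kas05}. So $\bu^-F_kv$ is compatible, by (G1).
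\end{enumerate}
For the quantized algebra, (G3) is Kashiwara's theorem \cite[\S3]{Kas93b}, recalled in \cite[\S2.8]{Kas05}, applied to the $\lie{sl}_2$ at the node $k$ with $E_k$ and $F_k$ interchanged. It passes to the classical limit as follows. Suppose that $b'=\tilde f_k^{\max}b\in B(L')$ and put $m=\varphi_k(b)$. By (G2), $E_k^mG(b')v_\Lambda/m!$ is $G(b)v_\Lambda$ plus a combination of basis vectors with $\varphi_k>m$. By the quantum statement these also satisfy $\tilde f_k^{\max}(\cdot)\in B(L')$. Descending induction on $m$ in each weight space gives $G(b)v_\Lambda\in\bc[E_k]L'$.

We write $\dot s_k$ and $\dot w_r=\dot s_{i_1}\cdots\dot s_{i_r}$ for the usual lifts of Weyl group elements to $L(\Lambda)$.

\subsection{}\label{leading} We have $\bu^-=\bigoplus_\boc F^\boc\bu(\lie b)$. For a functional $\phi$ on $\bu^-$ define $\phi_\boc\in\bu(\lie b)^*$ by $\phi_\boc(x)=\phi(F^\boc x)$. Order the sequences $\boc$ lexicographically.

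\begin{lem} We have $G^*(b)_\boc=0$ for $\boc>\boc(b)$. For each $\boc$, the functionals $G^*(b)_\boc$ with $\boc(b)=\boc$ are linearly independent. In particular $\boc(b)$ does not depend on $\Lambda$, and $\bu(\lie b)\cap\bu^-_{\res b}\ne0$.
\end{lem}
\begin{proof} We work in one $B(\Lambda)$; any finite subset of $B(\infty)$ lies in one. Set $v_0=G^*(b)$ and $v_r=E_{\beta_r}^{c_r(b)}v_{r-1}$. We claim that
\[
v_r\in\bc^\times\dot w_rG^*(b_r),\qquad E_{\beta_1}v_r=\dots=E_{\beta_r}v_r=0.
\]
Assume this for $r-1$ and put $k=i_r$. Up to a scalar $E_{\beta_r}=\dot w_{r-1}E_k\dot w_{r-1}^{-1}$. So (G2) gives $E_{\beta_r}v_r=0$ and $v_r\in\bc^\times\dot w_{r-1}G^*(b')$, where $b'$ is the top of the $k$--string through $b_{r-1}$. As $E_kG^*(b')=0$, the vector $\dot s_k^{-1}G^*(b')$ is a non--zero multiple of $F_k^{\varphi_k(b')}G^*(b')$, and hence of $G^*(b_r)$. Finally, $\lie e_r=\bc E_{\beta_1}+\dots+\bc E_{\beta_r}$ is a nilpotent Lie algebra. Its subalgebra $\lie e_{r-1}$ has codimension one and is therefore an ideal. So $\lie e_{r-1}$ kills $v_r$, and the claim follows.

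The functional $G^*(b)_\boc$ is the restriction of $\cdots E_{\beta_2}^{c_2}E_{\beta_1}^{c_1}G^*(b)$ to $\bu(\lie b)$. By the claim it is zero for $\boc>\boc(b)$. Now let $\boc=\boc(b)$ and let $\ell$ be beyond the support of $\boc$. Then $G^*(b)_\boc$ is the restriction of $v_\ell$. This vector is killed by every $E_{\beta_r}$, so it vanishes on $\lie n^-[t]^\tau\bu^-$, which is a complement to $\bu(\lie b)$. It is thus enough to see that the vectors $v_\ell$ for different $b$ are independent. This holds because $b_\ell$ and $\boc$ determine $b$.
\end{proof}

\subsection{}\label{transport} The next proposition is the key step.

\begin{prop} Let $L'\subset L(\Lambda)$ be compatible and let $(i_1,\dots,i_\ell)$ be any reduced word. Then $\bu^-\dot w_\ell L'$ is compatible, and $b\in B(\bu^-\dot w_\ell L')$ if and only if $b_\ell\in B(L')$.
\end{prop}
\begin{proof} Put $Y_r=\dot s_{i_{r+1}}\cdots\dot s_{i_\ell}L'$ and $L_r=\bu^-Y_r$, so that $L_\ell=L'$. Fix $r\geq1$ and put $k=i_r$. The root $s_{i_\ell}\cdots s_{i_{r+1}}\wh\alpha_k$ is positive, so $Y_r$ is stable under $F_k$. Hence $Y_{r-1}=\dot s_kY_r$ is stable under $E_k$. These two spaces are sums of weight spaces and generate the same module for the $\lie{sl}_2$ at $k$. Therefore $\bc[F_k]Y_{r-1}=\bc[E_k]Y_r$, and
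\[
L_{r-1}=\bu^-\bc[E_k]Y_r=\bc[E_k]\bu^-Y_r=\bc[E_k]L_r .
\]
In the middle equality both sides are the module generated by $Y_r$ under the parabolic subalgebra spanned by $\wh{\lie n}^-$, $E_k$ and the Cartan subalgebra. Now apply (G3) for $r=\ell,\dots,1$.
\end{proof}

\subsection{}\label{half} For $y\in\lie h_{0,\mathbb R}$ and $\kappa\in\mathbb R$ let $\cJ(y,\kappa)$ be the left ideal generated by the $\bu^-_\gamma$ with $\eta_y(\gamma)>\kappa$.

\begin{cor} The ideal $\cJ(y,\kappa)$ is based. If $y$ lies in the closure of the alcove $w_\ell\mathcal A$ of Section \ref{word}, then $G(b)\in\cJ(y,\kappa)$ if and only if $\eta_y\big(|b|-\sum_{r\le\ell}c_r(b)\beta_r\big)>\kappa$.
\end{cor}
\begin{proof} Choose $w\in\wh W$ with $y\in w\overline{\mathcal A}$. Let $L'$ be the sum of the weight spaces $L(\Lambda)_\mu$ with $\eta_y(\Lambda-w\mu)>\kappa$. Since $\eta_y(w\wh\alpha_k)\ge0$ for all $k$, this set of weights is stable under subtracting simple roots, so $L'$ is compatible. Moreover $\bu^-\dot wL'=\cJ(y,\kappa)v_\Lambda$. For a given $\beta$ the map $\bu^-_\beta\to L(\Lambda)$ is injective once $\Lambda$ is large. Both assertions now follow from Proposition \ref{transport} and \eqref{wtbr}.
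\end{proof}

Suppose that a left ideal is generated by weight spaces $\bu^-_\gamma$. Its component of weight $-\beta$ depends only on those generators with $\gamma$ in the finite set $\{0\le\gamma\le\beta\}$. Let $\xi\in\lie h_{0,\mathbb R}$ be such that all $\bar\gamma(\xi)$ are integers, let $m\in\bz$, and put $y=y_0+N\xi$. For $N$ large and $\gamma$ in this finite set,
\begin{equation}\label{limit}
\eta_y(\gamma)>N(m+\tfrac12)\iff\bar\gamma(\xi)<-m .
\end{equation}
Hence \emph{the left ideal generated by the $\bu^-_\gamma$ with $\bar\gamma(\xi)<-m$ is based}.

\subsection{Proof of Theorem \ref{main}}\label{proofmain} Fix $\beta$ and take $y=y_0+N\rho^\vee$ with $N$ large. For $0\le\gamma\le\beta$ we have $\eta_y(\gamma)>N/2$ if and only if $\Ht\bar\gamma<0$. Since $\eta_{y_0}$ is positive on all simple roots, we also have $\eta_y(\gamma)>0$ if and only if $\gamma\ne0$ and $\Ht\bar\gamma\le0$. By Lemma \ref{ideals}, the ideals $\cJ$ and $\cJ_\loc$ agree in weight $-\beta$ with $\cJ(y,N/2)$ and $\cJ(y,0)$. So they are based.

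Let $|b|=\beta$. By Lemma \ref{leading} we have $0\le\res b\le\beta$ and $\Ht\overline{\res b}\le0$, with equality in the latter only if $\res b\in\bz\delta$. Corollary \ref{half} now gives
\begin{equation}\label{criterion}
G(b)\notin\cJ\iff\res b\in\bz\delta,\qquad\quad G(b)\notin\cJ_\loc\iff\res b=0 .
\end{equation}
The ideal $\cJ_\lambda$ is based by (G1), and part (i) follows from Lemma \ref{ideals}.

Let $M$ be either of the two modules. Its graded dual has as a basis the $G^*(b)$ with $b$ in the corresponding set. By (G2), the kernel of the transpose of $F_k$ is spanned by the $G^*(b)$ with $\varepsilon_k(b)=0$. So the elements counted in (ii) index a basis of the dual of $M/\lie n_0^-M$, which proves (ii).

If $\res b=0$ then $G^*(b)_{\boc(b)}$ is a non--zero multiple of the counit of $\bu(\lie b)$. By Lemma \ref{leading} the map $b\mapsto\boc(b)$ is therefore injective on $B_\loc(\lambda)$. By the same lemma the matrix $G^*(b)(F^{\boc(b')})$, for $b,b'\in B_\loc(\lambda)$ of a given weight, is triangular with non--zero diagonal. This proves (iii).\qed

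\section{The action of $\ba_\lambda$ and arbitrary local Weyl modules}\label{free}

From now on we are in the maximal case, and $u=t^{a_j}$. We use freely that $W(\lambda)$ is finitely generated over $\ba_\lambda$ \cite[Proposition 4.4]{CKO}. The algebra $\bs$ is the polynomial ring in the elements $P_{i,r}$, $i\in I$, $r\ge1$, defined by
\[
\sum_{r\ge0}P_{i,r}X^r=\exp\Big(-\sum_{r\ge1}\frac{h_i\otimes u^r}{r}X^r\Big).
\]
A maximal ideal $\bi$ of $\ba_\lambda$ sends this series to some $\pi_i\in\bc[[X]]$. For $\mu\in P^+$ put $\ba^{\lie g}_\mu=\bs/(P_{i,r}:r>\mu(h_i))$. Let $W^{\lie g}_\loc(\mu)$ be the graded local Weyl module for $\lie g[t]$, and let $\chi_i$ be the character of $W^{\lie g}_\loc(\omega_i)$. By \cite{FoL07,Na12} the character of $W^{\lie g}_\loc(\mu)$ is $\chi^\mu:=\prod_i\chi_i^{\mu(h_i)}$.

\subsection{} Together with Theorem \ref{main}, the following result determines the character of every local Weyl module.

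\begin{thm}\label{product} Let $\lambda\in P_0^+$.
\begin{enumerate}
\item[(i)] The maximal ideals $\bi$ of $\ba_\lambda$ correspond to the tuples of polynomials $(\pi_i)$ with constant term $1$ such that $\mu=\sum_i(\deg\pi_i)\omega_i$ satisfies $\lambda-\mu\in P_0^+$. We have
\[
\ch W(\lambda,\bi)=\chi^\mu\ch W_\loc(\lambda-\mu).
\]
\item[(ii)] If $\mu\in P^+$ satisfies $\mu(h_0)=0$, then $\ch W_\loc(\lambda+\mu)=\chi^\mu\ch W_\loc(\lambda)$.
\end{enumerate}
\end{thm}

The description of the maximal ideals is contained in \cite[Theorem 1]{CKO}, and the proof of (i) is the standard argument of \cite{CP01,CFK10}. Part (ii) depends on the bases of Section \ref{crystals}.

\subsection{}\label{sum} Call a left ideal $\cI\supset\cJ$ of $\bu^-$ \emph{admissible} if it is based and $\cI\bs\subset\cI$. Then $\bu^-/\cI$ is a right module for $\ba(\cI)=\bs/(\bs\cap\cI)$, and we call $\cI$ \emph{free} if this module is free. Since $\bs$ is the part of $\bu^-/\cJ$ with $\bar\beta=0$, we have $\bs\cap(\cI_1+\cI_2)=\bs\cap\cI_1+\bs\cap\cI_2$. The following criterion holds for every $\tau$.

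\begin{prop} The sum of two free admissible ideals is free.
\end{prop}
\begin{proof} Let $\cI$ be admissible, $M=\bu^-/\cI$, and $B_\cI=\{b:G(b)\notin\cI\}$. For $\phi$ in the graded dual $M^*$, each $\phi_\boc$ factors through $\ba(\cI)$. Define
\[
\In_\boc(\cI)=\{\phi_\boc:\ \phi\in M^*,\ \phi_{\boc'}=0\text{ for all }\boc'>\boc\}\subset\ba(\cI)^*\subset\bs^*.
\]
This is a graded $\bs$--submodule of $\bs^*$. By Lemma \ref{leading}, the $G^*(b)_\boc$ with $b\in B_\cI$ and $\boc(b)=\boc$ are a basis of it. These bases are all subsets of one linearly independent set, and $B_{\cI_1+\cI_2}=B_{\cI_1}\cap B_{\cI_2}$. Hence
\begin{equation}\label{inter}
\In_\boc(\cI_1+\cI_2)=\In_\boc(\cI_1)\cap\In_\boc(\cI_2).
\end{equation}

A non--zero graded submodule of $\bs^*$ contains the counit. So $\In_\boc(\cI)\ne0$ if and only if $\boc=\boc(b)$ for some $b\in B_\cI$ with $\res b=0$, and this $b$ is then unique. By \eqref{criterion} these elements $b$ index a basis of $\bu^-/(\cI+\cJ_\loc)=M/M\lie m$. Writing $H$ for the $\wh Q$--graded Hilbert series, we get
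\[
H(M)=\sum_{b\in B_\cI,\ \res b=0}e^{|b|}H\big(\In_{\boc(b)}(\cI)\big)\ \le\ H(M/M\lie m)\,H(\ba(\cI)).
\]
By the graded Nakayama lemma, $M$ is free if and only if equality holds. Thus $\cI$ is free if and only if every $\In_\boc(\cI)$ is either $0$ or $\ba(\cI)^*$. Since $\ba(\cI_1+\cI_2)^*=\ba(\cI_1)^*\cap\ba(\cI_2)^*$, the proposition follows from \eqref{inter}.
\end{proof}

\subsection{}\label{rankone} For $i\in I$ let $f_i$ be the element $x^-_{\alpha_i}\otimes t^s$ of $\lie g[t]^\tau$ of least degree. So $f_i=F_i$ for $i\ne j$. For $m\in\bz_+$ put $\cJ_i(m)=\cJ+\bu^-f_i^{m+1}$.

\begin{lem} The ideal $\cJ_i(m)$ is admissible and free, and $\ba(\cJ_i(m))=\bs/(P_{i,r}:r>m)$. Moreover:
\begin{enumerate}
\item[(i)] if $\bu^-_\beta\not\subset\cJ_i(m)$ then $\bar\beta=l\alpha_i+\gamma$, where $0\le l\le m$ and $\gamma$ is a sum of positive roots other than $\alpha_i$;
\item[(ii)] $(s_i(h)\otimes u^r)f_i^m\equiv f_i^m(h\otimes u^r)$ modulo $\cJ_i(m)$, for $h\in\lie h$ and $r\ge1$.
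\end{enumerate}
\end{lem}
\begin{proof} Let $\lie u^\pm$ be spanned by the $x^\pm_\alpha$ with $\alpha\ne\alpha_i$, and let $\lie z\subset\lie h$ be the kernel of $\alpha_i$. The part of $\wh{\lie n}^-$ lying over the $\lie{sl}_2$ of $\alpha_i$ is isomorphic to $\bc x^-\oplus u\,\lie{sl}_2[u]$, with $f_i$ corresponding to $x^-$. It normalizes $\lie u^+[t]^\tau_+\subset\cJ$. So the PBW theorem gives
\[
\bu^-/\cJ_i(m)\cong\bu(\lie u^-[t]^\tau)\otimes W^{\lie{sl}_2}(m)\otimes\bu(\lie z[t]^\tau_+),
\]
where $W^{\lie{sl}_2}(m)$ is the global Weyl module for $\lie{sl}_2[u]$ (see Lemma \ref{ideals}). This module is free over $\bc[P_{i,1},\dots,P_{i,m}]$ \cite{CP01,CL06}, and its weights are $m,m-2,\dots,-m$. On its highest weight space $(x^-)^m$ acts as a non--zero multiple of the lift of $s_i$. This gives (i), (ii) and the freeness.

Let $\xi=s_i\omega_i^\vee$, where $\omega_i^\vee$ is the fundamental coweight. Then $\alpha_i(\xi)=-1$, and $\alpha(\xi)\ge0$ for all other $\alpha\in R^+$. By (i), $\cJ_i(m)$ is the sum of $\cJ$ and the left ideal generated by the $\bu^-_\gamma$ with $\bar\gamma(\xi)<-m$. Both are stable under right multiplication by $\bs$, and both are based, by Sections \ref{half} and \ref{proofmain}.
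\end{proof}

\begin{rem} The lemma also holds for $\tau=1$, where $\cJ+\cJ_\lambda=\sum_i\cJ_i(\lambda(h_i))$. So Proposition \ref{sum} deduces the freeness of the global Weyl modules for $\lie g[t]$, in all types, from the case of $\lie{sl}_2$.
\end{rem}

\subsection{}\label{cartan} We need one more family of admissible ideals.

\begin{lem} For $i\in I$ the ideal $\cJ+\bu^-(h_i\otimes u\bc[u])$ is admissible.
\end{lem}
\begin{proof} It is stable under $\bs$, since $\bs$ is commutative. Fix $N\geq1$ and let $\ell$ be such that $F_{\beta_{\ell+1}}=f_iu^N$. The roots of $f_i,f_iu,\dots,f_iu^{N-1}$ are then among $\beta_1,\dots,\beta_\ell$. By (G4) the submodule $L'=\bu^-F_{i_{\ell+1}}\dot w_\ell^{-1}v_\Lambda$ is compatible, and by Proposition \ref{transport} so is
\[
\bu^-\dot w_\ell L'=\bu^-\bu(\lie e_\ell)(f_iu^N)v_\Lambda=\bu^-Yv_\Lambda .
\]
Here $\lie e_\ell=\bc E_{\beta_1}+\dots+\bc E_{\beta_\ell}$ kills $v_\Lambda$, and $Y$ is the $\operatorname{ad}\lie e_\ell$--module generated by $f_iu^N$. Since $\lie e_\ell\subset\lie n^+\otimes\bc[t^{-1}]$, the space $Y$ is spanned by $f_iu^N$, the elements $h_i\otimes u^r$ with $1\le r\le N$, and some root vectors in $\lie n^+\otimes\bc[t,t^{-1}]$. Each of the last either lies in $\cJ$ or kills $v_\Lambda$. So in degrees less than $Na_j$ the image of our ideal in $L(\Lambda)$ is $\cJ v_\Lambda+\bu^-\dot w_\ell L'$, which is spanned by global basis vectors. It remains to take $N$ and $\Lambda$ large.
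\end{proof}

\subsection{Proof of Theorem \ref{product}}\label{factor} Let $z_1,\dots,z_l$ be non--zero numbers with distinct $a_j$--th powers, let $\nu_1,\dots,\nu_l\in P^+$ have sum $\mu$, and assume that $\lambda-\mu\in P_0^+$. Write $M_z$ for the pull--back of a $\lie g[t]$--module $M$ along $t\mapsto t+z$. We show that the local Weyl modules are exactly the modules
\begin{equation}\label{tensor}
W_\loc(\lambda-\mu)\otimes W^{\lie g}_\loc(\nu_1)_{z_1}\otimes\cdots\otimes W^{\lie g}_\loc(\nu_l)_{z_l},\qquad\text{with}\quad\pi_i=\prod_s(1-z_s^{a_j}X)^{\nu_s(h_i)} .
\end{equation}

By \cite[Proposition 3.2]{CKO}, the algebra $\lie g[t]^\tau$ acts on a finite--dimensional module through $\lie g[t]^\tau/g(u)\lie g[t]^\tau$ for some non--zero polynomial $g$. We may take this quotient to be the direct sum of $\lie g[t]^\tau/u^N\lie g[t]^\tau$ and algebras $\lie g\otimes\bc[t]/(t-z)^N$, for finitely many non--zero $z$ with distinct $a_j$--th powers. It follows that \eqref{tensor} is cyclic, and so it is a quotient of $W(\lambda,\bi)$ for the ideal given by the $\pi_i$.

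Conversely, any $W(\lambda,\bi)$ is a quotient of the tensor product of the modules that its generator spans over the separate summands. Each summand is a perfect Lie algebra, so its radical acts nilpotently. The Cartan part of the radical therefore kills the generator, which is an eigenvector for it. Hence $W(\lambda,\bi)$ is a quotient of a module \eqref{tensor}, whose data are determined by $\lambda$ and the $\pi_i$. This proves (i).

For (ii), let $K\subset I$ be the support of $\alpha_0$. A weight $\mu\in P^+$ has $\mu(h_0)=0$ if and only if $\mu(h_i)=0$ for all $i\in K$. So it suffices to prove, for every $\lambda$, that
\[
\ch W_\loc(\lambda)=\chi^\mu\ch W_\loc(\lambda-\mu),\qquad\text{where }\ \mu=\sum_{i\notin K}\lambda(h_i)\omega_i .
\]
Consider the ideal
\[
\cI=\cJ+\sum_{i\in K}\bu^-(h_i\otimes u\bc[u])+\bu^-F_0^{\lambda(h_0)+1}.
\]
It is based by Lemma \ref{cartan} and (G1). Let $\lie u^-\oplus\lie l\oplus\lie z\oplus\lie u^+$ be the parabolic decomposition of $\lie g$ given by $K$, with $\lie l$ semisimple and $\lie z$ the centre of the Levi subalgebra. As $F_0\in\lie l$, the PBW theorem gives $\bu^-/\cI\cong\bu(\lie u^-[t]^\tau)\otimes M\otimes\bu(\lie z[t]^\tau_+)$ for a space $M$ depending only on $\lie l$ and $\lambda(h_0)$. So $\cI$ is admissible and free, with $\ba(\cI)=\bs/(P_{i,r}:i\in K)\cong\bu(\lie z[t]^\tau_+)$.

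By Proposition \ref{sum} and Lemma \ref{rankone}, the quotient of $\bu^-$ by $\cI+\sum_{i\ne j}\cJ_i(\lambda(h_i))$ is free over $\ba^{\lie g}_\mu$. This quotient is $W(\lambda)\otimes_\bs\ba^{\lie g}_\mu$. Each of its $\lie h$--weight spaces is a graded direct summand and hence free, so all its fibres have the same character. The fibre at the origin is $W_\loc(\lambda)$. By (i), a generic fibre has character $\chi^\mu\ch W_\loc(\lambda-\mu)$.\qed

\section{Structure of the Weyl modules for $(B_n,D_n)$}\label{BD}

In this section $(\lie g,\lie g_0)$ is the pair of Example \ref{maximal}. The modules $W^{\lie g}_\loc(\omega_i)$ have dimension $\sum_{l\le i}\binom{2n}{l}$ for $i<n$ and $2^n$ for $i=n$ (see \cite[\S7.4]{CKO}).

\subsection{} Write $\lambda\in P_0^+$ as $\lambda=\nu+m\lambda_{n-1}+p\lambda_0$, where $\nu$ is a combination of $\omega_1,\dots,\omega_{n-2}$. Then $\lambda(h_n)=p-m$. Put
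\[
d=\min\{p,m\},\qquad\mu_r=\nu+r\omega_{n-1}+(p-r)\omega_n\quad(0\le r\le d).
\]
By Theorem \ref{product}(i), the irreducible components of $\Spec\ba_\lambda$ are the affine spaces $\Spec\ba^{\lie g}_{\mu_r}$. They all have the same dimension.

\begin{thm}\label{closed} Let $\lambda\in P_0^+$.
\begin{enumerate}
\item[(i)] The module $W(\lambda)$ has a filtration by $(\lie g[t]^\tau,\ba_\lambda)$--bimodules with subquotients $M_0,\dots,M_d$, where $M_r$ is free over $\ba^{\lie g}_{\mu_r}$ and its fibres have character $\chi^{\mu_r}\ch V((m-r)\lambda_{n-1})$. In particular $W(\lambda)$ is a maximal Cohen--Macaulay $\ba_\lambda$--module.
\item[(ii)] We have
\[
\ch W_\loc(\lambda)=\chi^{\mu_d}\ch V\big((m-d)\lambda_{n-1}\big)+\sum_{r=0}^{d-1}\chi^{\mu_r-\omega_n}\ch V\big((m-r+1)\lambda_{n-1}\big).
\]
\end{enumerate}
\end{thm}

With Theorem \ref{product}(i) this gives every local Weyl module in closed form.

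\begin{ex} When $d=0$ there is one term, and we recover the values found in \cite[\S7]{CKO} for multiples of fundamental weights. For $n=3$ and $\lambda=\lambda_0+\lambda_2$ the dimension is $22+10=32$, in agreement with \cite[\S7.9]{CKO}.
\end{ex}

\subsection{} Put $e=x^+_{\alpha_n}\otimes t$ and $f=f_n=x^-_{\alpha_n}\otimes t$. For $a\in\bz_+$ define
\[
W(\lambda;a)=\bu^-/(\cJ_\lambda+\cJ_n(a)),\qquad W_\loc(\lambda;a)=W(\lambda;a)/W(\lambda;a)\lie m .
\]
By Lemma \ref{rankone}(i), $W(\lambda;a)$ is the quotient of $W(\lambda)$ by the $\bu^-$--submodule generated by the weight spaces $\lambda-l\alpha_n$ with $l>a$. These are killed by $\lie n_0^+$, so $W(\lambda;a)$ is a $\lie g[t]^\tau$--module.

We have $W(\lambda;p)=W(\lambda)$. Indeed, for $l>p$ the weight $s_{\alpha_0}(\lambda-l\alpha_n)=\lambda-l\alpha_n+(l-p)\alpha_0$ is not $\le\lambda$.

We also have $W(k\lambda_0;0)=V(k\lambda_0)$ for $k\in\bz_+$. For here the generator is killed by $f$ and by $x_1^-,\dots,x^-_{n-1}$, and so by the lowest weight vector of $\lie g_1\otimes t$. Applying $\lie n_0^+$, we see that it is killed by $\lie g_1\otimes t$, which generates $\lie g[t]^\tau_+$.

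\subsection{}\label{flat} We use the following result of Feigin and Makedonskyi \cite[Theorem A(i)]{FM17}.

\smallskip
\emph{Let $\lambda\in P^+$. Suppose that a cyclic $\wh{\lie n}^-$--module has a generator killed by $\lie b$ and by $x^{\lambda(h_\alpha)+1}$ for every $\alpha\in R^+$ and every $x=x^-_\alpha\otimes t^s\in\wh{\lie n}^-$. Then its dimension is at most $\dim W^{\lie g}_\loc(\lambda)$.}
\smallskip

To match their notation, rescale the powers of $t$ on the root spaces so as to identify $\wh{\lie g}$ with the untwisted affine algebra in the variable $u$. An element of $\wh W$ then carries $\wh{\lie n}^-$ to $\lie n^+\oplus u\lie g[u]$, and our module becomes a quotient of one of their generalized Weyl modules.

\begin{prop} Assume that $0\le a\le p-m$. Put $\mu=\nu+m\omega_{n-1}+a\omega_n$ and $k=p-m-a$. Then $W(\lambda;a)$ is free over $\ba^{\lie g}_\mu$, and $\ch W_\loc(\lambda;a)=\chi^\mu\ch V(k\lambda_0)$.
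\end{prop}
\begin{proof} By Lemma \ref{rankone}, $\bs$ acts on $W(\lambda;a)$ through $\ba^{\lie g}_\mu$. We first compute the fibre at a point $\bi$ with $\deg\pi_i=\mu(h_i)$ for all $i$. By \eqref{tensor} we have $W(\lambda,\bi)=W'\otimes W''$, where $W'=W_\loc(k\lambda_0)$ and $\ch W''=\chi^\mu$. The algebra acts through a direct sum, with one summand for each of the two factors. The weights $\mu-l\alpha_n$ of $W''$ are those with $0\le l\le a$, and the extremal vector of weight $\mu-a\alpha_n$ generates $W''$. Hence the weight spaces $\lambda-l\alpha_n$, $l>a$, generate $L\otimes W''$, where $L\subset W'$ is generated by the weight spaces $k\lambda_0-l\alpha_n$, $l>0$. So the fibre is $V(k\lambda_0)\otimes W''$. It remains to prove freeness.

Suppose first that $a=p-m$, so that $\mu=\lambda$. By Lemma \ref{rankone}(i), each weight $\gamma$ of $W(\lambda;a)$ satisfies both $\gamma\le\lambda$ and $s_n\gamma\le\lambda$. The set of weights is stable under the Weyl group $W_0$ of $\lie g_0$, and $W=W_0\cup s_nW_0$. So $w\gamma\le\lambda$ for all $w\in W$. In particular $\lambda-l\alpha$ is not a weight if $\alpha\in R^+$ and $l>\lambda(h_\alpha)$. The quoted result now shows that $\dim W_\loc(\lambda;a)$ is at most the generic rank of $W(\lambda;a)$. By the graded Nakayama lemma this module is free over $\ba^{\lie g}_\lambda$.

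Thus the admissible ideal $\cJ_\lambda+\cJ_n(p-m)$ is free. For $a<p-m$ add to it the free ideal $\cJ_n(a)$ and apply Proposition \ref{sum}.
\end{proof}

\subsection{}\label{maps} The usual lift $\sigma$ of $s_n$ to an automorphism of $\lie g$ preserves $\lie g_0$, $\lie g_1$ and $\lie n_0^+$. It acts on $\lie g[t]^\tau$ and exchanges $e$ and $f$ up to sign. We write $M^\sigma$ for the pull--back of a module $M$, keeping the right action of $\bs$. Note that $V(k\lambda_0)^\sigma=V(k\lambda_{n-1})$ and that the $\chi_i$ are $W$--invariant. For $0\le a\le p$ put
\[
\lambda^{(a)}=s_n(\lambda-a\alpha_n)=\nu+(p-a)\lambda_{n-1}+(m+a)\lambda_0,\qquad M=W(\lambda;a),\qquad M'=W(\lambda^{(a)};a)^\sigma .
\]
Let $w$ and $w'$ be the generators of $M$ and $M'$. The weight of $w'$ is $\lambda-a\alpha_n$.

\begin{lem} There are bimodule maps $\phi:M'\to M$ and $\psi:M\to M'$ with $\phi(w')=f^aw$ and $\psi(w)=e^aw'$. Both $\phi\psi$ and $\psi\phi$ are non--zero multiples of the right action of $P_{n,a}$. For $a\ge1$ their cokernels are
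\[
M/\phi(M')=W(\lambda;a-1),\qquad M'/\psi(M)=W(\lambda^{(a)};a-1)^\sigma .
\]
\end{lem}
\begin{proof} For reasons of weight, $f^aw$ is killed by $e^{a+1}$, by all $x^-_{\alpha_n}\otimes t^{2s+1}$, and by the root vectors lying over $R^+\setminus\{\alpha_n\}$. Since $M$ is $\lie g_0$--integrable, $f^aw$ satisfies all the defining relations of $w'$. So $\phi$ exists, and $\psi$ exists by symmetry. They commute with $\bs$ by Lemma \ref{rankone}(ii). By Garland's identity \cite[Lemma 1.3]{CP01}, $e^af^a$ acts on a highest weight vector as a non--zero multiple of $P_{n,a}$. The statement on cokernels is the definition.
\end{proof}

\subsection{}\label{exact} The following recursion is the last ingredient.

\begin{prop} Assume that $p-d<a\le p$. There are exact sequences
\begin{gather*}
0\to W(\lambda^{(a)};a)^\sigma\to W(\lambda;a)\to W(\lambda;a-1)\to0,\\
0\to W_\loc(\lambda^{(a)};a-1)^\sigma\to W_\loc(\lambda;a)\to W_\loc(\lambda;a-1)\to0 .
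\end{gather*}
\end{prop}
\begin{proof} We have $a\ge1$ and $a\le m-p+2a=\lambda^{(a)}(h_n)$. So Proposition \ref{flat} applies to $\lambda^{(a)}$, with $a$ and with $a-1$. It shows that $M'$ is free over the polynomial ring $\ba=\ba^{\lie g}_{\mu_{p-a}}$, of which $P=P_{n,a}$ is one of the variables, and that $M'/\psi(M)$ is free over $\ba/(P)$. Since $\psi\phi$ is a non--zero multiple of $P$, the map $\phi$ is injective. This gives the first sequence.

For the second sequence we must show that
\[
\phi^{-1}(M\lie m)=M'\lie m+\psi(M).
\]
The right side is contained in the left, because $\phi\psi(M)=MP$. The surjection $M'/M'P\to M'/\psi(M)$ of graded free $\ba/(P)$--modules splits. Lifting bases, we obtain a homogeneous $\ba$--basis $\{y_i\}\cup\{z_k\}$ of $M'$ such that $\{y_iP\}\cup\{z_k\}$ is a basis of $\psi(M)$. Let $y=\sum y_is_i+\sum z_ks'_k$ satisfy $\phi(y)\in M\lie m$. Applying $\psi$ gives $yP\in\psi(M)\lie m$. Hence every $s_i$ lies in $\lie m\ba$, and $y\in M'\lie m+\psi(M)$.
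\end{proof}

\subsection{Proof of Theorem \ref{closed}} Consider the surjections
\[
W(\lambda)=W(\lambda;p)\to W(\lambda;p-1)\to\cdots\to W(\lambda;p-d).
\]
By Proposition \ref{exact} their kernels are $M_r=W(\lambda^{(p-r)};p-r)^\sigma$ for $0\le r<d$. By Proposition \ref{flat}, $M_r$ is free over $\ba^{\lie g}_{\mu_r}$ and its fibres have character $\chi^{\mu_r}\ch V((m-r)\lambda_{n-1})$.

Put $M_d=W(\lambda;p-d)$. If $p\ge m$, Proposition \ref{flat} applies to $M_d$ directly, with $k=0$. If $p<m$, then Lemma \ref{maps} with $a=0$ gives $M_d\cong W(\lambda^{(0)};0)^\sigma$, and Proposition \ref{flat} applies with $k=m-p$. In both cases $M_d$ is as stated. Each $M_r$ is a maximal Cohen--Macaulay $\ba_\lambda$--module, and hence so is $W(\lambda)$. This proves (i).

The second sequence of Proposition \ref{exact} gives
\[
\ch W_\loc(\lambda)=\ch W_\loc(\lambda;p-d)+\sum_{r=0}^{d-1}\ch W_\loc(\lambda^{(p-r)};p-r-1)^\sigma .
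\]
The first term has just been computed. Proposition \ref{flat} applies to the $r$--th term of the sum with $\mu=\mu_r-\omega_n$ and $k=m-r+1$. This proves (ii).\qed

\subsection{Concluding Remarks} It was suggested in \cite[\S7.9]{CKO} that, when $\ba_\lambda$ is a Stanley--Reisner ring, the local Weyl modules have only finitely many dimensions, and the dimension is constant along a suitable irreducible subvariety. The first statement holds for every $\lambda$ in the maximal case, by Theorem \ref{product}(i). The second fails for closed subvarieties of positive dimension. Take $n=3$ and $\lambda=\lambda_0+2\lambda_2$, so that $\Spec\ba_\lambda$ is a union of two lines through the origin. Away from the origin the dimension is $8\cdot10=80$ on one line and $22\cdot4=88$ on the other. At the origin it is $88+20=108$. Theorem \ref{closed}(i) is the statement which takes its place.

For the other pairs, Theorems \ref{main} and \ref{product} express each character through a finite and explicitly described subset of a crystal. We do not have a closed formula like that of Theorem \ref{closed}(ii) in these cases.

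\end{document}
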